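\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\poly}{\mathrm{poly}}

\title{The Complexity of the Buck-Passing and PageRank Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study games in which each of $n$ vertices decides where a random walk goes next, and wants the walk to visit her as often as possible (the buck-holding, or PageRank, game) or as seldom as possible (the buck-passing game). When every player has one link, selfish moves are known to reach an equilibrium in quadratic time. We show that this is the only easy case. If players select $k\ge2$ links from lists of at most $k+1$ targets, then computing a pure equilibrium is $\PLS$-complete, for every damping factor. Slow convergence persists in the PageRank game where all pages have the same constant number of links and may point them anywhere: from some networks every sequence of profitable deviations needs $2^{\Omega(n^{1/4})}$ steps to reach an equilibrium. In contrast, approximate equilibria are reached in polynomial time, and prior-free equilibria exist for all compact strategy sets, which settles a case left open by Cominetti, Quattropani, and Scarsini. Finally, among all rankings defined by a walk of random length, PageRank is essentially the only one for which pure equilibria always exist.
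\end{abstract}

\section{Introduction.}

Many reputation systems score the members of a network by the time that a random walk spends on them. The best known is PageRank \cite{BP}, where a surfer follows the links of the current webpage and occasionally restarts from a random page. The owner of a page controls its out-links, and she can use them to bring the surfer back sooner. When all owners do so, the network is the outcome of a game, which was introduced by Hopcroft and Sheldon \cite{HS}. The opposite incentive is also natural. If the walk is the path of a chore that is handed from one agent to the next, then every agent wants it to come back as late as possible.

Cominetti, Quattropani, and Scarsini \cite{CQS} put the two situations in a common framework, under the names of buck-holding and buck-passing games. They showed that these games have a potential. Hence, when strategy sets are finite, a pure equilibrium exists and every sequence of profitable deviations ends in one. When each player has a single link, they also proved that $O(n^2)$ deviations are enough.

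An equilibrium is a credible prediction only if the players can find it, and actual webpages have several links. For that case the potential gives no useful bound on the time to equilibrium. The main goal of this paper is to decide whether equilibria can be found efficiently, either by the players or by a central algorithm. A second goal is to understand whether their existence is a general feature of random-walk rankings or a peculiarity of PageRank.

\subsection{Our contribution.}

We first let each player choose $k$ links from a list of permitted targets, and we obtain a dichotomy (Theorem~\ref{th:dichotomy}). For $k=1$ convergence takes quadratic time. For every $k\ge2$, finding a pure equilibrium is $\PLS$-complete, so that it is as hard as any polynomial local search problem. This holds for passers and for holders, for each damping factor including zero, and with lists of at most $k+1$ targets.

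One may suspect that the difficulty comes from the lists. We therefore remove them, and consider the fully symmetric PageRank game in which every page has $d$ links and may point them anywhere. For each damping factor we find a constant $d$ and initial networks with the following property (Theorem~\ref{th:free}). For $2^{\Omega(n^{1/4})}$ consecutive steps, exactly one page has a profitable deviation, and she has only one. No rule for ordering the players or selecting their moves can shorten this process. Moreover, it is $\PLS$-hard to find any equilibrium that the players could reach from a given network. The obstacle in the proof is that no page can be forced to play the role assigned to her. We build a network in which almost all pages strictly prefer their current links, while a few are nearly indifferent between two targets. Their ties are broken by rare excursions of the walk, which we tune to encode a prescribed quadratic function.

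These results rely on very small gains, and necessarily so. For a fixed positive damping factor, at most $O(n/\varepsilon)$ deviations can improve a payoff by a factor $1+\varepsilon$, and a polynomial bound also holds without damping (Theorem~\ref{th:approx}). The same analysis gives prior-free equilibria for all compact strategy sets (Theorem~\ref{th:exist}). This was proved for passers in \cite{CQS} and left open there for holders.

We then replace the geometric length of the surfer's session by an arbitrary distribution. We prove that pure equilibria always exist if and only if this distribution is geometric from the second step on (Theorem~\ref{th:rank}). Thus the guarantee fails for heat-kernel rankings, and even for PageRank computed with a fixed number $T\ge3$ of power iterations.

\subsection{Related literature.}

Avrachenkov and Litvak \cite{AL} described how the PageRank of a page depends on its own links. When a single agent controls a set of optional links, an optimal choice can be computed in polynomial time \cite{CJB}. Equilibria of the PageRank game were studied in \cite{HS,CTWZ}, and versions on undirected graphs in \cite{AIP}. The game with $d$ unrestricted links per page is due to Catalano, Castaldo, Como, and Fagnani \cite{CCCF}, who proved that it is a potential game and classified its equilibria for $d=1,2$. Both \cite{CQS} and \cite{CCCF} derive a potential from the Markov chain tree theorem, and Lemma~\ref{le:ratio} below is a determinantal form of their observation. To our knowledge, neither the complexity of finding an equilibrium nor the speed of convergence was known for pages with several links.

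The class $\PLS$ was introduced in \cite{JPY}. Our reductions start from local Max-Cut, which is $\PLS$-complete by a theorem of Sch\"affer and Yannakakis \cite{SY}. For congestion games, $\PLS$-completeness was proved in \cite{FPT}, and it extends to approximate equilibria \cite{SV}, unlike in our games. Max-Cut instances in which all improving sequences are exponentially long appear in \cite{SY,MT,MS}. Lemma~\ref{le:counter} is a variant of the construction of Michel and Scott \cite{MS}; we prove it because we need an instance without ties.

Rankings with general damping functions were proposed in \cite{BBC}, and the heat-kernel ranking in \cite{Chung}. Our characterization is in the spirit of \cite{HK,GMW}, which identify the cost functions and the sharing rules that guarantee pure equilibria in other classes of games.

\subsection{Organization of the paper.}

Section~\ref{se:notation} defines the games. Section~\ref{se:exist} deals with existence and approximation. Section~\ref{se:local} collects the tools from local search. Section~\ref{se:lists} proves the dichotomy, and Section~\ref{se:free} treats the PageRank game without restrictions. Section~\ref{se:rank} examines other rankings.

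\section{Terminology and notations.}\label{se:notation}

The players, also called pages, form the set $V=\{1,\dots,n\}$. Player $i$ chooses a probability vector $\pi_i$ on $V$, with $\pi_{ii}=0$, from a nonempty set $\Xi_i$. A profile $\pi\in\Xi=\times_i\Xi_i$ is thus a stochastic matrix. We fix a probability vector $\mu$, called the \emph{prior}, and a \emph{damping factor} $\alpha\in[0,1)$, and we write $\beta=1-\alpha$. For $\alpha>0$ let
\begin{equation}\label{eq:payoff}
c_i(\pi)=\alpha\sum_{t\ge0}\beta^t(\mu\pi^t)_i .
\end{equation}
This is the PageRank of $i$, that is, her stationary probability in the chain that follows $\pi$ with probability $\beta$ and restarts from $\mu$ with probability $\alpha$. For $\alpha=0$ we let $c_i(\pi)$ be the limit of \eqref{eq:payoff} as $\alpha\downarrow0$. It equals the expected long-run frequency of visits to $i$, which is the quantity used in \cite{CQS}. The prior is uniform unless otherwise stated.

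\begin{enumerate}[(a)]
\item In the \emph{buck-holding game} every player $i$ maximizes $c_i$. In the \emph{buck-passing game} every player $i$ minimizes it. The \emph{PageRank game} is the buck-holding game with $\alpha>0$.
\item A unilateral deviation is \emph{profitable} if it strictly improves the objective of the deviator, and \emph{$(1+\varepsilon)$-profitable} if it does so by a factor larger than $1+\varepsilon$. An \emph{equilibrium}, respectively a \emph{$(1+\varepsilon)$-equilibrium}, is a profile with no such deviation. It is \emph{prior-free} if it has this property for every $\mu$. All equilibria in this paper are pure.
\item An \emph{improvement path} is a sequence of profitable deviations.
\item In a \emph{link game} each page selects a nonempty set of other pages from a given family, and $\pi_i$ is uniform on the selected set.
\item In a \emph{$k$-link game} each page has a list of at least $k$ other pages and selects exactly $k$ of them. The game is \emph{unrestricted} if the list of every page $i$ is $V\setminus\{i\}$.
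\end{enumerate}

We write $e_i$ for a unit vector and $\|X\|$ for the largest absolute row sum of a matrix $X$. If $X$ has order $r$ and $\|X\|\le1/2$, the series $-\log\det(I-X)=\sum_{t\ge1}\tr(X^t)/t$ gives
\begin{equation}\label{eq:logdet}
\begin{aligned}
\bigl|-\log\det(I-X)-\tr X\bigr|&\le r\|X\|^2,\\
\bigl|-\log\det(I-X)-\tr X-\tfrac12\tr X^2\bigr|&\le r\|X\|^3 .
\end{aligned}
\end{equation}

\section{Exact and approximate equilibria.}\label{se:exist}

The incentives of all players are governed by the determinant $D(\pi)=\det(I-\beta\pi)$.

\begin{lemma}\label{le:ratio}
Let $\pi$ and $\pi'$ differ only in row $i$, and let $c_i(\pi')>0$. Then
\[
\frac{c_i(\pi)}{c_i(\pi')}=\frac{D(\pi')}{D(\pi)},
\]
where for $\alpha=0$ the right-hand side is replaced by its limit as $\alpha\downarrow0$.
\end{lemma}

\begin{proof}
For $\alpha>0$ we have $c(\pi)=\alpha\mu(I-\beta\pi)^{-1}$. By Cramer's rule, $c_i(\pi)D(\pi)$ is a linear combination, with coefficients $\alpha\mu_j$, of the cofactors of row $i$ in $I-\beta\pi$. These cofactors do not depend on that row. The case $\alpha=0$ follows by taking limits.
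\end{proof}

Let $f_r(\pi)$ be the total weight of the spanning forests with $r$ roots, where edges are oriented toward the roots and the weight of a forest is the product of the entries of $\pi$ on its edges. The matrix-forest theorem \cite{CA} states that $\det(\lambda I+I-\pi)=\sum_{r=1}^nf_r(\pi)\lambda^r$. Hence
\begin{equation}\label{eq:forest}
D(\pi)=\sum_{r=1}^nf_r(\pi)\,\alpha^r\beta^{n-r}.
\end{equation}
The forests with a given set of roots have total weight at most $1$, so $f_r\le\binom nr$. Since $f_n=1$, we get $\alpha^n\le D(\pi)\le1$. Let $M(\pi)$ be the least $r$ with $f_r(\pi)>0$, and put $\Phi(\pi)=f_{M(\pi)}(\pi)$.

\begin{lemma}\label{le:lex}
Let $\alpha=0$, let $\pi$ and $\pi'$ differ only in row $i$, and suppose that $c_i(\pi')>c_i(\pi)$. Then either $M(\pi')>M(\pi)$, or $M(\pi')=M(\pi)$ and $\Phi(\pi')/\Phi(\pi)=c_i(\pi)/c_i(\pi')$.
\end{lemma}

\begin{proof}
By \eqref{eq:forest}, the ratio $D(\pi')/D(\pi)$ is asymptotic to $\alpha^{M(\pi')-M(\pi)}\Phi(\pi')/\Phi(\pi)$ as $\alpha\downarrow0$. By Lemma~\ref{le:ratio}, it tends to $c_i(\pi)/c_i(\pi')\in[0,1)$.
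\end{proof}

\begin{theorem}\label{th:exist}
If $\Xi$ is compact, then for every $\alpha\in[0,1)$ both the buck-holding game and the buck-passing game have a prior-free equilibrium.
\end{theorem}

\begin{proof}
For $\alpha>0$, Lemma~\ref{le:ratio} shows that we can take a minimizer of $D$ for holders and a maximizer for passers.

Let $\alpha=0$. For holders, let $r=\max_\Xi M$. The set where $f_1=\dots=f_{r-1}=0$ is compact and nonempty, and $M=r$ on it. Choose a minimizer of the polynomial $f_r$ on this set. By Lemma~\ref{le:lex}, a profitable deviation would either increase $M$, or keep $M=r$ and decrease $f_r$. Both are impossible. For passers, let $r=\min_\Xi M$ and choose a maximizer of $f_r$ on $\Xi$. At this profile $M=r$, and a profitable deviation would either decrease $M$ or increase $f_r$. None of these choices involves the prior.
\end{proof}

\begin{example}
For holders, compactness cannot be dropped, even for approximate equilibria. Let $\alpha=0$, and let pages $3$ and $4$ pass the buck to $1$ and $2$, respectively. Page $1$ passes it to $2$ with a probability $x\in(0,1/2]$ of her choice, and otherwise to $3$. Page $2$ passes it to $1$ with a probability $y\in(0,1/2]$ of her choice, and otherwise to $4$. Then $(c_1,c_2)=(y,x)/(2(x+y-xy))$. Since $xy\le(x+y)/4$, one of the two pages gets at most $1/3$, and she can get arbitrarily close to $1/2$ by deviating. So the corollary on $\varepsilon$-equilibria in Section~8 of the arXiv version of \cite{CQS} needs an additional hypothesis.
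\end{example}

\begin{theorem}\label{th:approx}
In either game, a sequence of $(1+\varepsilon)$-profitable deviations has length at most
\[
\frac{n\log(1/\alpha)}{\log(1+\varepsilon)}\quad\text{if }\alpha>0,
\qquad\qquad
n+\frac{n^2\log(2/p)}{\log(1+\varepsilon)}\quad\text{if }\alpha=0,
\]
where $p>0$ is a lower bound on the positive entries of all strategies. If $\alpha$ is rational and the strategy sets are explicit lists of rational vectors, then a prior-free $(1+\varepsilon)$-equilibrium can be computed in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

\begin{proof}
For $\alpha>0$, each deviation moves $D\in[\alpha^n,1]$ in the same direction by a factor larger than $1+\varepsilon$. For $\alpha=0$, the integer $M\in[1,n]$ is monotone along the sequence. While it is constant, $\Phi\in[p^n,2^n]$ moves monotonically by such factors.

For the last claim, make $(1+\varepsilon)$-profitable deviations under the uniform prior until none is left. If $c_i$ is positive under some prior, then it is positive under the uniform one, and the ratio in Lemma~\ref{le:ratio} does not involve the prior. So no other prior admits a $(1+\varepsilon)$-profitable deviation.
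\end{proof}

\section{Local search for quadratic functions.}\label{se:local}

A problem in $\PLS$ asks for a local optimum of an objective whose values and neighborhoods can be computed in polynomial time \cite{JPY}. We use functions
\begin{equation}\label{eq:H}
H(\sigma)=\sum_{1\le i<j\le m}J_{ij}\sigma_i\sigma_j,\qquad\sigma\in\{-1,+1\}^m,
\end{equation}
with $m\ge2$ and integer coefficients written in binary. We put $W=\max\{1,\max|J_{ij}|\}$. A \emph{flip} changes the sign of one variable, and it changes $H$ by an even integer. An \emph{ascent} is a sequence of flips each of which increases $H$. We say that $H$ has \emph{no ties} if every flip changes its value. Finding a point where no flip increases $H$ is $\PLS$-complete, already when all $J_{ij}\le0$, which is local Max-Cut \cite{SY}.

\begin{definition}\label{de:represent}
Profiles $\pi^\sigma$, $\sigma\in\{-1,+1\}^m$, \emph{represent} $H$ in a game if the following hold for every $\sigma$.
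\begin{enumerate}[(a)]
\item Each profitable deviation from $\pi^\sigma$ leads to some $\pi^{\sigma'}$, where $\sigma'$ is a flip of $\sigma$ and $H(\sigma')\ge H(\sigma)$.
\item If $\sigma'$ is a flip of $\sigma$ and $H(\sigma')>H(\sigma)$, then $\pi^{\sigma'}$ is a profitable deviation from $\pi^\sigma$.
\end{enumerate}
\end{definition}

In this case, if $\pi^\sigma$ is an equilibrium, then $\sigma$ is a local maximum. If $H$ has no ties, then the improvement paths from $\pi^\sigma$ correspond exactly to the ascents from $\sigma$.

\begin{lemma}\label{le:counter}
For each $\Lambda\ge1$ there are a function $H$ without ties, with $m=7\Lambda+3$ and $W\le2\cdot7^{\Lambda+1}$, and a point from which there is exactly one maximal ascent. Its length is at least $3^\Lambda$.
\end{lemma}

\begin{proof}
Level $0$ has one variable, denoted both by $\In_0$ and by $\Out_0$. Each level $\ell=1,\dots,\Lambda$ has seven variables $v_1,\dots,v_7$, with $\In_\ell=v_1$ and $\Out_\ell=v_7$, and contributes to $H$ the terms
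\begin{multline*}
7^\ell(5v_1v_2+5v_2v_3+3v_3v_4+3v_4v_5+v_5v_6+v_6v_7)\\
+7^\ell(v_1-v_3+v_5)\,\In_{\ell-1}+(v_2-v_4+v_6)\,\Out_{\ell-1}.
\end{multline*}
Two more variables $x,x'$ contribute $7^{\Lambda+1}(x\,\In_\Lambda+2xx')$. Call $v_1-v_3+v_5$ the \emph{drive} of level $\ell-1$, and $x$ the drive of level $\Lambda$. Comparing coefficients shows that each variable has a strictly preferred value, given the others:
\begin{itemize}
\item $\In_\ell$ prefers the sign of the drive of level $\ell$, and $x,x'$ prefer to agree;
\item $v_3,v_5,v_7$ prefer the values of $v_2,v_4,v_6$, respectively;
\item each of $v_2,v_4,v_6$ prefers the common value of its two neighbors in the sequence $v_1,\dots,v_7$ if they agree; otherwise they prefer $\Out_{\ell-1}$, $-\Out_{\ell-1}$, $\Out_{\ell-1}$, respectively.
\end{itemize}
In particular there are no ties.

Suppose that all variables of levels $0,\dots,\ell$ equal $-s$, that the drive of level $\ell$ has sign $s$, and that the other variables are held fixed. We claim that there is a unique maximal ascent, that it has at least $3^\ell$ steps, that it turns these variables into $s$, and that $\Out_\ell$ flips only in its last step. This is clear for $\ell=0$.

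For $\ell\ge1$ the only available flip is $v_1$, after which the drive of level $\ell-1$ is $s$. No variable of level $\ell$ can now move until $\Out_{\ell-1}=s$, so by induction the lower levels make a complete run. Then $v_2$ and $v_3$ flip, in this order, and the drive becomes $-s$. Next $v_4$ waits until $\Out_{\ell-1}=-s$, which takes a second complete run. Then $v_4$ and $v_5$ flip, and the drive becomes $s$. After a third run, $v_6$ and $v_7$ flip, and no flip is left. This proves the claim. To conclude, start with $x=x'=1$ and all other variables equal to $-1$.
\end{proof}

\section{The game with $k$ links.}\label{se:lists}

\begin{theorem}\label{th:dichotomy}
Fix $k\ge1$ and a rational $\alpha\in[0,1)$, and consider the $k$-link buck-holding game or the $k$-link buck-passing game.
\begin{enumerate}[\upshape(a)]
\item If $k=1$, then every improvement path has length at most $n^2/2$.
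\item If $k\ge2$, then finding an equilibrium is $\PLS$-complete, even when each list has $k$ or $k+1$ entries.
\item If $k\ge2$, then there are such games with a profile from which there is only one maximal improvement path, of length $2^{\Omega(n^{1/3})}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is the argument of \cite{CQS}, with damping added. Here $D=\prod_C(1-\beta^{|C|})$, where $C$ ranges over the cycles formed by the links. A deviation of $i$ affects only the cycle through $i$. By Lemma~\ref{le:ratio}, it increases $c_i$ only if it creates or shortens this cycle. In both cases the integer $\sum_C(n-|C|)\in[0,n^2/2]$ increases, since a newly created cycle is not the only one. The same statement, read backward, covers passers.

Let $k\ge2$. The problem is in $\PLS$ by Lemmas~\ref{le:ratio} and~\ref{le:lex}, with $D$ as objective if $\alpha>0$, and with the pair $(M,-\Phi)$, ordered lexicographically, if $\alpha=0$. Given $H$, we construct in polynomial time a game in which $H$ is represented by profiles $\pi^\sigma$ that include all the equilibria. The construction does not depend on $\alpha$.

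\smallskip\noindent\emph{Distributions.}
Let $\xi=1$ for holders and $\xi=-1$ for passers. For $i=1,\dots,m$ define vectors indexed by the \emph{colors} $0,1,\dots,m$:
\[
u_i=\sum_{j>i}J_{ij}(e_j-e_0)+\xi\sum_{1\le j<i}(e_j-e_0),\qquad v_i=-\xi(e_i-e_0).
\]
Let $r$ be the least integer with $k^r\ge2m$. Let $p$ be the distribution that gives mass $k^{-r}$ to each color $j\ge1$ and the remaining mass to color $0$. Put $B=4mW$, and let $R$ be the least integer such that $\delta=k^{-R}$ satisfies
\[
\delta\le\frac{k^{-r}}{2B}\qquad\text{and}\qquad\delta\le\frac1{8(m+k)B^3}.
\]
Then $p$ and $p+\delta(\pm u_i+v_i)$ are probability vectors whose entries are positive multiples of $\delta$.

\smallskip\noindent\emph{The network.}
The pages are arranged in layers $0,\dots,L-1$, where $L=R+2$, and every permitted link goes to the next layer modulo $L$. Layer $0$ consists of $m$ \emph{choosers} $1,\dots,m$ and $k$ pages $b_1,\dots,b_k$. Every page other than a chooser has a list of length $k$, and hence no choice.

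For each layer $\ell\in\{2,\dots,R+1\}$ and color $j$ there are $k$ pages $(\ell,j,1),\dots,(\ell,j,k)$. If $\ell\le R$, each of them links to the $k$ pages of color $j$ in the next layer. If $\ell=R+1$, each of them links to $j,b_2,\dots,b_k$, where color $0$ is identified with the page $b_1$.

A \emph{sampler} for one of the above distributions $p'$ is built as follows. Split $[0,1)$ into consecutive intervals of lengths $p'_0,\dots,p'_m$, colored accordingly. Create a page in layer $\ell$ for each $k$-adic interval of length $k^{1-\ell}$ that meets more than one color. There are at most $m$ of them in each layer, and none in layer $R+1$. Such a page links to the pages of its $k$ subintervals. If its $c$-th subinterval has a single color $j$, the link goes to $(\ell+1,j,c)$ instead. The page of $[0,1)$ is the \emph{root}. A walk from the root reaches layer $0$ at $j$ with probability $p'_j/k$, and at each of $b_2,\dots,b_k$ with probability $1/k$.

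Each $b_c$ links to the roots of $k$ samplers for $p$. The list of chooser $i$ consists of the roots of $k-1$ samplers for $p$ and of two samplers for $p+\delta(\pm u_i+v_i)$. Her strategy is \emph{regular}, with sign $\sigma_i$, if she omits the sampler for $p+\delta(-\sigma_iu_i+v_i)$. Otherwise it is \emph{irregular}. Let $\pi^\sigma$ be the regular profile with signs $\sigma$. The number of pages is $O(m^2R)$.

\smallskip\noindent\emph{Incentives.}
The $L$-step transition matrix on layer $0$ has the form $K=\one\tilde p^{\top}+\delta k^{-2}Z$, for a fixed probability vector $\tilde p$. Row $i$ of $Z$ is $\sigma_iu_i+v_i$ if chooser $i$ is regular, and $2v_i$ if she is irregular. The rows of $b_1,\dots,b_k$ are zero, and $\|Z\|\le B$. We have $K\one=\one$ and $Z\one=0$, and $K$ and $\delta k^{-2}Z$ induce the same map modulo $\one$. Eliminating the other layers therefore gives
\[
D(\pi)=\det(I-\beta^LK)=(1-\beta^L)\det(I-\theta Z),\qquad\theta=\beta^L\delta k^{-2}\in(0,\delta].
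\]
Every page can reach every chooser, so $c_i>0$ for all choosers. By Lemma~\ref{le:ratio}, for $\alpha>0$ as well as for $\alpha=0$, a deviation is profitable exactly when it increases $\Psi=-\xi\log\det(I-\theta Z)$.

Now $\xi\tr Z=-m-t$, where $t$ is the number of irregular choosers. By \eqref{eq:logdet}, $|\Psi+\theta(m+t)|\le\theta/8$. So it is always profitable to leave an irregular strategy for a regular one, and never profitable to do the opposite. In particular all equilibria are regular. At $\pi^\sigma$ we have $\tr Z^2=m+2\xi H(\sigma)$, so \eqref{eq:logdet} gives
\[
\bigl|\Psi-\const-\theta^2H(\sigma)\bigr|\le\theta^2/8 .
\]
Hence the profiles $\pi^\sigma$ represent $H$, which proves (b). For the function of Lemma~\ref{le:counter} we have $R=O(m)$ and $n=O(m^3)$, which proves (c).
\end{proof}

\begin{remark}
For fixed $k$, the ratios in Lemma~\ref{le:ratio} are rationals of polynomial bit length. So a $(1+\varepsilon)$-equilibrium is exact when $\varepsilon$ is exponentially small. Unless all problems in $\PLS$ can be solved in polynomial time, the running time in Theorem~\ref{th:approx} cannot be made polynomial in $\log(1/\varepsilon)$.
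\end{remark}

\section{The PageRank game without restrictions.}\label{se:free}

In the unrestricted $d$-link game it can be easy to exhibit an equilibrium: when $d+1$ divides $n$, disjoint cliques form one. The relevant question is what happens when the players start from a given network.

\begin{theorem}\label{th:free}
For every rational $\alpha\in(0,1)$ there is an integer $d$ with the following property. Given $H$, one can construct in polynomial time an unrestricted $d$-link PageRank game and a description of profiles that represent $H$. Consequently:
\begin{enumerate}[\upshape(a)]
\item for infinitely many $n$ there is a profile from which there is only one maximal improvement path, of length $2^{\Omega(n^{1/4})}$;
\item given a profile, it is $\PLS$-hard to find an equilibrium that can be reached from it by an improvement path.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. All implied constants depend only on $\alpha$.

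\subsection{The network.}

Let $Q=\lceil1/\alpha\rceil+1$ and $q=2Q+2$. Let $d$ be a large odd multiple of $q-1$, to be fixed in Lemma~\ref{le:rigid}. Let $N\ge2$ be a power of $2$. A \emph{gadget} is the following undirected graph.
\begin{itemize}
\item It has a \emph{chooser} $o$ and two \emph{candidates} $a^+$ and $a^-$.
\item Each candidate belongs to $d/(q-1)$ cliques of size $q$, which are otherwise disjoint. In $Q$ of these cliques, one vertex other than the candidate is joined to $o$.
\item In one further clique of each candidate, a vertex other than the candidate is joined to the root of a complete binary tree with $N$ leaves. The cliques and the tree of $a^\pm$ form the \emph{side} $\pm$, and these leaves are its \emph{side ports}.
\item The chooser is joined to the root of a third such tree, whose leaves are the \emph{central ports}.
\end{itemize}
Take $m$ gadgets. Match their ports in pairs, and join each pair by a \emph{wire}, that is, a path with at least one new interior vertex. The matching and the lengths are chosen in Section~\ref{se:tune}.

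We next equalize the degrees. To form a \emph{block}, take $(d-1)/2$ copies of the $d$-dimensional cube, delete one edge from each, and join a new root to the endpoints of all the deleted edges. The root has degree $d-1$ and the other vertices have degree $d$. Attach blocks to the vertices of the gadgets and wires, each by one edge at its root, until every chooser has degree $d-1$ and every other vertex has degree $d$. In the resulting graph any two vertices have at most $q$ common neighbors.

In the profile $\pi^\sigma$ every page links to all her neighbors, and the chooser of gadget $i$ also links to her candidate $a^{\sigma_i}$. So every page has exactly $d$ links.

\subsection{Only the choosers can move.}

\begin{lemma}\label{le:rigid}
If $d$ is large enough in terms of $\alpha$, then in any profitable deviation from $\pi^\sigma$ a chooser moves her link from one of her candidates to the other, and changes nothing else.
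\end{lemma}

\begin{proof}
Fix a page $x$. Let $h(j)=\mathbb E[\beta^{T}]$, where $T\ge0$ is the hitting time of $x$ for the chain $\pi^\sigma$ started at $j$. This function does not depend on the links of $x$. Decomposing the walk at its visits to $x$ gives, as in \cite{AL},
\[
c_x=\frac{\alpha\sum_j\mu_jh(j)}{1-\beta\sum_j\pi_{xj}h(j)} .
\]
So $x$ wants to maximize the sum of $h$ over her $d$ targets.

Let $S$ be the set of pages that link to $x$, and let $U=V\setminus(S\cup\{x\})$. For $j\ne x$, let $\nu(j)$ be the number of links from $j$ to $S$. Then $\nu(j)\le q+2$. We have $h(x)=1$, and $h(j)=(\beta/d)\sum_{j\to y}h(y)$ for $j\ne x$. Writing $h_S$ and $h_U$ for the maxima of $h$ on $S$ and on $U$, we get
\[
h_U\le\frac{q+2}{d}h_S+\beta h_U,\qquad h_S\le\frac\beta d+\frac{q+2}{d}h_S+\beta h_U .
\]
Hence, as $d\to\infty$, we have $h_U=O(d^{-2})$ and $\beta/d\le h\le\beta/d+O(d^{-2})$ on $S$. Substituting back, for $j\ne x$,
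\begin{equation}\label{eq:h}
h(j)=\frac\beta d\,\one_{\{j\in S\}}+\frac{\beta^2\nu(j)}{d^2}+\frac\beta d\sum_{j\to y,\ y\in U}h(y)+O(d^{-3}),
\end{equation}
and the error term is nonnegative. We distinguish three cases.

\smallskip\noindent\textsc{Case 1:} $x$ is neither a chooser nor a selected candidate. Then $S$ is her current set of targets, which is her unique best choice.

\smallskip\noindent\textsc{Case 2:} $x$ is a selected candidate. Then $S$ consists of her $d$ neighbors and her chooser $o$. By construction $\nu\le1$ on $U$, so \eqref{eq:h} gives $h_U\le\beta^2/(\alpha d^2)+O(d^{-3})$. Since $\nu(o)=Q$,
\[
h(o)\le\frac\beta d+\frac{\beta^2(Q+1/\alpha)}{d^2}+O(d^{-3}).
\]
Each neighbor $j$ of $x$ has $\nu(j)\ge q-2\ge Q+1/\alpha+1$, because of its clique, so $h(j)>h(o)$. Again her current set is the unique best choice.

\smallskip\noindent\textsc{Case 3:} $x$ is a chooser. Then $S$ consists of her $d-1$ neighbors. Her two candidates have $\nu=Q$, and thus $h\ge\beta^2Q/d^2$. On the rest of $U$ we have $\nu\le1$, and by \eqref{eq:h} the maximum $h'$ of $h$ on this set satisfies
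\[
h'\le\frac{\beta^2}{d^2}+\beta h'+\frac{2h_U}{d}+O(d^{-3}).
\]
So $h'\le\beta^2/(\alpha d^2)+O(d^{-3})<\beta^2Q/d^2$. Dropping a page of $S$ costs at least $\beta/d$, which pages of $U$ cannot compensate. Hence a better set of targets must consist of $S$ and the other candidate.
\end{proof}

From now on $d$ is fixed, with $\alpha d\ge1$. By Lemmas~\ref{le:ratio} and~\ref{le:rigid}, it remains to choose $N$ and the wires so that $-\log D(\pi^\sigma)$ is close to an increasing affine function of $H(\sigma)$.

\subsection{The incentives of the choosers.}\label{se:tune}

Let $A_\sigma$ be the adjacency matrix of the links. Up to a constant factor, $D(\pi^\sigma)=\det(dI-\beta A_\sigma)$. We eliminate blocks and wires by Schur complementation. This only introduces factors that do not depend on $\sigma$.

Eliminating a block lowers the diagonal entry of the vertex to which it is attached by $\kappa=\beta^2\,(X^{-1})_{\mathrm{root},\mathrm{root}}$, where $X$ is the principal submatrix of the block. Since $X^{-1}\ge0$ and $X\one\ge\beta e_{\mathrm{root}}$, we have $0<\kappa\le\beta$. The interior vertices of the wires are left with the diagonal entry $d-(d-2)\kappa>2\beta$, which we write as $\beta(\lambda+\lambda^{-1})$ with $0<\lambda<1$. Now invert the tridiagonal matrix of a wire with $\ell$ interior vertices. Its elimination subtracts
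\[
y_\ell=\frac{\beta(1-\lambda^2)\lambda^\ell}{1-\lambda^{2\ell+2}}
\]
from the two entries that join its ports, and $\beta\lambda-\lambda^{\ell+1}y_\ell$ from the diagonal entry of each port. We call $y_\ell$ the \emph{strength} of the wire. Note that $\lambda^{\ell+1}y_\ell=O(y_\ell^2)$.

The matrix that remains is $\bigoplus_{i=1}^mF_{\sigma_i}-E$, where
\[
F_\pm=F-\beta\,e_o\,e_{a^\pm}^{\top}.
\]
Here $F$ is a symmetric matrix on one gadget, which includes the corrections $\beta\lambda$ at the ports and does not depend on the choice of the wires. The symmetric matrix $E$ has, for each wire, the entry $y_\ell$ between its two ports and the entry $-\lambda^{\ell+1}y_\ell$ on their diagonals. The matrices $F$ and $F_\pm$ have nonpositive off-diagonal entries and row sums at least $\alpha d\ge1$. Their inverses are therefore nonnegative and have norm at most $1$.

The matrix $F$ is invariant under the exchange of the two sides, so $\det F_+=\det F_-$. Put $G_\sigma=\bigoplus_iF_{\sigma_i}^{-1}$. If $\|E\|\le1/2$, then \eqref{eq:logdet} gives
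\begin{equation}\label{eq:expand}
-\log D(\pi^\sigma)=\const+\tr(G_\sigma E)+\tfrac12\tr\bigl((G_\sigma E)^2\bigr)+O(mN\|E\|^3).
\end{equation}
Let $u=F^{-1}e_o$ and $w=\frac12F^{-1}(e_{a^+}-e_{a^-})$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
F_\pm^{-1}=\bar G\pm\gamma\,uw^{\top},\qquad\gamma=\frac{\beta}{1-\beta u(a^+)}\in[\beta,\beta/\alpha],
\end{equation}
for a matrix $\bar G$ that does not depend on the sign.

By symmetry, $u$ takes a common value $u_0$ on the central ports. The vector $w$ changes sign under the exchange of the sides, so it vanishes at $o$ and on the central tree. Its restriction to side $+$ is $\frac12e_{a^+}$ multiplied by the inverse of the restriction of $F$ to that side. It takes a common value $\pm w_0$ on the ports of side $\pm$. Keeping a single shortest path in the Neumann series of these inverses shows that $u_0$ and $w_0$ are at least $(\beta/d)^{O(\log N)}$. Hence
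\[
s=\gamma u_0w_0\qquad\text{satisfies}\qquad N^{-O(1)}\le s\le O(1).
\]

A wire has \emph{type} $(i,j)$ if it joins a side port of gadget $i$ to a central port of gadget $j$. Its sign is that of the side. Let $Y_{ij}$ be the signed sum of the strengths of the wires placed with type $(i,j)$ in the first two stages below. We can give $Y_{ij}$ any prescribed value of modulus at most $y_1$, up to a relative error $\vartheta\le1/2$, with $O(\log(1/\vartheta))$ wires. Indeed, $y_\ell$ decreases to $0$ and $y_{\ell+1}\ge\lambda(1-\lambda^2)y_\ell$. So, if we repeatedly use the largest strength that does not exceed the remainder, the remainder shrinks by a constant factor each time.

Let $\eta>0$ be a small parameter. Below, $\poly$ denotes a quantity bounded by a fixed polynomial in $m,N,W$, independently of $\eta$.

\smallskip\noindent\emph{Stage 1: the quadratic terms.}
For each $i<j$ with $J_{ij}\ne0$, add wires so that $Y_{ij}$ approximates $\eta J_{ij}$ and $Y_{ji}$ approximates $\eta$, with relative error at most $1/(8m^2W)$. Then
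\begin{equation}\label{eq:stage1}
\sum_{i<j}\bigl|Y_{ij}Y_{ji}-\eta^2J_{ij}\bigr|\le\eta^2/8 .
\end{equation}
Let $E'$ be the contribution of these wires to $E$, so that $\|E'\|=O(\eta W)$. Put
\[
P(\sigma)=\tr(G_\sigma E')+\tfrac12\tr\bigl((G_\sigma E')^2\bigr).
\]
By \eqref{eq:SM}, $P$ is a polynomial of degree at most two in $\sigma$. If $E'_{ij}$ denotes the submatrix between gadgets $i$ and $j$, the coefficient of $\sigma_i\sigma_j$ is $\gamma^2(w^\top E'_{ij}u)(w^\top E'_{ji}u)$. Since $w$ vanishes on the central ports, $\gamma\,w^\top E'_{ij}u=sY_{ij}$. Thus
\[
P(\sigma)=\const+\sum_i\varphi_i\sigma_i+s^2\sum_{i<j}Y_{ij}Y_{ji}\,\sigma_i\sigma_j
\]
for some numbers $\varphi_i$. The wires of this stage join different gadgets, so $\tr(G_\sigma E')$ involves only the diagonal of $E'$. Hence $|P|\le\eta^2\poly$, and $|\varphi_i|\le\max_\sigma|P(\sigma)|\le\eta^2\poly$.

\smallskip\noindent\emph{Stage 2: the linear terms.}
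For each $i$, add wires of type $(i,i)$ so that
\begin{equation}\label{eq:stage2}
|sY_{ii}+\varphi_i|\le\frac{s^2\eta^2}{8m}.
\end{equation}
A relative error $1/\poly$ is enough, so this takes $O(\log(mNW))$ wires, each of strength at most $\eta^2\poly$. By \eqref{eq:SM}, their off-diagonal entries add $\const+\sum_isY_{ii}\sigma_i$ to $\tr(G_\sigma E)$. Their remaining effect on the two traces in \eqref{eq:expand} is at most $\eta^3\poly$.

\smallskip\noindent\emph{Stage 3: the unused ports.}
The first two stages use $O(m\log(mW)+\log N)$ ports in each gadget, whatever the value of $\eta$. So there are enough ports for some $N=O(m\log(mW))$. The number of unused ports is even. Match them arbitrarily, using the shortest wires of strength at most $\eta^3$. Their effect on \eqref{eq:expand} is at most $\eta^3\poly$.

\begin{proof}[Proof of Theorem~\ref{th:free}]
Combining \eqref{eq:expand}, \eqref{eq:stage1}, and \eqref{eq:stage2}, and recalling that $1/s\le\poly$, we obtain
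\[
-\log D(\pi^\sigma)=\const+s^2\eta^2\bigl(H(\sigma)+\mathrm{err}(\sigma)\bigr),\qquad|\mathrm{err}(\sigma)|\le\tfrac14+\eta\,\poly .
\]
Choose $\eta=1/\poly$ so small that $|\mathrm{err}|\le1/2$, that $\|E\|\le1/2$, and that all the prescribed values have modulus at most $y_1$. A flip changes $H$ by an even integer. So, by Lemmas~\ref{le:ratio} and~\ref{le:rigid}, the profiles $\pi^\sigma$ represent $H$.

All strengths are at least $1/\poly$, so all wires have length $O(\log(mW))$. The network therefore has $O(m^2\log^2(mW))$ pages. The construction only involves linear algebra and comparisons in the fixed field $\mathbb Q(\lambda)$, which has degree at most two, and it runs in polynomial time.

For the function of Lemma~\ref{le:counter} we get $n=O(m^4)$, which proves (a). Every profile that can be reached from some $\pi^\sigma$ has the form $\pi^{\sigma'}$. If it is an equilibrium, then $\sigma'$ is a local maximum of $H$. This proves (b).
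\end{proof}

\begin{remark}
The value of $d$ in our construction grows as $\alpha$ decreases. We do not know whether Theorem~\ref{th:free} holds with $d=2$.
\end{remark}

\section{Other rankings.}\label{se:rank}

Let the surfer stop after $t$ steps with probability $\omega_t$, where $(\omega_t)_{t\ge0}$ is a probability distribution. With the uniform prior $\mu$, the score of page $i$ is
\[
\rho_i(\pi)=\sum_{t\ge0}\omega_t(\mu\pi^t)_i .
\]
Geometric weights give PageRank, and Poisson weights give the heat-kernel ranking.

\begin{theorem}\label{th:rank}
The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item Every link game in which the pages maximize their scores has an equilibrium.
\item Every link game in which the pages minimize their scores has an equilibrium.
\item There are $C\ge0$ and $\beta\in[0,1)$ such that $\omega_t=C\beta^{t-2}$ for all $t\ge2$, with $0^0=1$.
\end{enumerate}
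\end{theorem}

\begin{proof}
Assume (c). Since $\pi_{ii}=0$, the terms $t=0,1$ of $\rho_i$ do not depend on $\pi_i$. If $C=0$, every profile is an equilibrium. If $C,\beta>0$, the preferences are those given by PageRank, and Theorem~\ref{th:exist} applies. If $C>0=\beta$, then up to terms that do not depend on $\pi_i$ we have $\rho_i=(C/n)\sum_j\pi_{ij}\pi_{ji}$, so $(C/2n)\tr\pi^2$ is a potential. Thus (a) and (b) hold.

Assume that (c) fails. Then there are $s\ge1$ and $t\ge3$ such that
\begin{equation}\label{eq:minor}
\omega_2\,\omega_{s+t}\ne\omega_t\,\omega_{s+2}.
\end{equation}
Indeed, suppose that equality always holds. If $\omega_2>0$, the case $s=1$ shows that the sequence is geometric from $t=2$ on. If $\omega_2=0$, the case $s=t-2$ gives $\omega_t=0$ for all $t\ge3$. Either way (c) would hold.

We construct a game in which only pages $1$ and $2$ have a choice, each between two sets of $K$ links. The network has a \emph{sink}, which is a long directed cycle. All links of pages $1$ and $2$ that are not specified below go to the sink. A \emph{route} from $i$ to $j$ of length $\ell\ge2$, with parameters $(a,b)$, consists of $a$ disjoint directed paths with $\ell-1$ pages each. The last page of each path has $b$ links, one to $j$ and the others to the sink. Page $i$ \emph{opens} the route by linking to the first pages of the paths. The walk from $i$ then follows it to $j$ with probability $a/(bK)$.

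Page $1$ can reach page $2$ by a direct link, or by a route of length $t-1$ with $a/b=x$. Give these two options the values
\[
\begin{aligned}
V_1(\text{direct})&=\omega_2,& V_1(\text{route})&=x\,\omega_t,\\
V_2(\text{direct})&=\omega_{s+2},\qquad& V_2(\text{route})&=x\,\omega_{s+t}.
\end{aligned}
\]
By \eqref{eq:minor}, the ratios $\omega_2/\omega_t$ and $\omega_{s+2}/\omega_{s+t}$ are well defined in $[0,\infty]$ and distinct. Choose a rational $x$ strictly between them. The options can then be named $\mathsf A$ and $\mathsf B$ so that $V_1(\mathsf A)>V_1(\mathsf B)$ and $V_2(\mathsf B)>V_2(\mathsf A)$.

For $i=1,2$, add a \emph{loop}, that is, a route from $i$ to herself. It has length $\tau_i\in\{2,t\}$ and parameters $(a_i,b_iK)$, and we put $z_i=a_i/b_i$. By \eqref{eq:minor} we can choose $\tau_i,a_i,b_i$, independently of $K$, so that
\[
0<z_1\omega_{\tau_1}<V_1(\mathsf A)-V_1(\mathsf B),\qquad V_2(\mathsf A)<z_2\,\omega_{s+\tau_2}<V_2(\mathsf B).
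\]
Page $1$ either opens $\mathsf A$, or opens both $\mathsf B$ and her loop. Page $2$ either links to page $1$ or opens her loop. Finally, add $R$ pages with one link each, which lead to page $2$ in exactly $s$ steps through a common path.

Start one walk from every page, and let $g_i(r)$ be the expected number of walks that first visit $i$ at time $r$. This quantity does not depend on the strategy of $i$, and
\[
n\rho_i=\sum_{r\ge0}g_i(r)\,\omega_r+\sum_{r\ge0}g_i(r)\sum_{\tau\ge2}\omega_{r+\tau}(\pi^\tau)_{ii}.
\]
Only the double sum matters to $i$; call it $\Sigma_i$. There are $R+O(1)$ pages outside the sink. Hence $g_1(0)=1$ and $\sum_{r\ge1}g_1(r)=O(R/K)$, while $g_2(s)\ge R$ and $\sum_rg_2(r)\le R+O(1)$. Each available simple cycle through $1$ or $2$ is followed with probability $O(K^{-2})$, and closed walks made of several such cycles have total probability $O(K^{-4})$. Let $\mathsf X$ be the option opened by page $1$, and let $\chi$ be the indicator that page $2$ links to page $1$. Then
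\[
\begin{aligned}
K^2\Sigma_1&=\chi\,V_1(\mathsf X)+\one_{\{\mathsf X=\mathsf B\}}\,z_1\omega_{\tau_1}+O(R/K),\\
K^2\Sigma_2/R&=\chi\,V_2(\mathsf X)+(1-\chi)\,z_2\,\omega_{s+\tau_2}+O(1/R+K^{-2}).
\end{aligned}
\]
Take $R$ large, and then $K$ much larger. The score of page $1$ is strictly larger with $\mathsf A$ if $\chi=1$, and with $\mathsf B$ if $\chi=0$. The score of page $2$ is strictly larger with $\chi=0$ against $\mathsf A$, and with $\chi=1$ against $\mathsf B$. This is a game of matching pennies, so it has no equilibrium, whether the pages maximize or minimize their scores.
\end{proof}

\appendix
\section{List of symbols.}

\begin{tabular}{p{.16\textwidth}p{.76\textwidth}}
$c_i$ & payoff or cost of player $i$, defined in \eqref{eq:payoff}\\
$D(\pi)$ & $\det(I-\beta\pi)$\\
$d,\ k$ & number of links per page\\
$f_r(\pi)$ & total weight of the spanning forests with $r$ roots\\
$H,\ J_{ij}$ & quadratic function and its coefficients, defined in \eqref{eq:H}\\
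$M(\pi),\ \Phi(\pi)$ & index and value of the first nonzero $f_r(\pi)$\\
$m,\ n$ & number of variables of $H$ and number of players\\
$W$ & bound on the coefficients of $H$\\
$\alpha,\ \beta$ & damping factor and $1-\alpha$\\
$\mu$ & prior\\
$\Xi_i$ & strategy set of player $i$\\
$\pi^\sigma$ & profile that encodes $\sigma$, see Definition~\ref{de:represent}\\
$\rho_i,\ \omega_t$ & score and stopping probabilities in Section~\ref{se:rank}
\end{tabular}

\end{document}
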